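\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{Small Fluctuations and Translation Symmetry Breaking:\\
Sharp Bounds on the Line,\\ and Counterexamples in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Goldstein and Lebowitz proved that a translation invariant system of integer charges on the line, with nonzero density and tight charge fluctuations, has a cyclic factor. We weaken tightness to a condition on the charge modulo a single integer, and we prove finite-scale inequalities which remain in force when the fluctuations are unbounded. Each step in scale across which the periodic order is lost adds $1/6$ to the charge variance, and multiplies the string order modulo $q$ by at most $(q/\pi)\sin(\pi/q)$. Both constants are optimal. Sublogarithmic variance therefore forces almost perfect order at most scales, and polynomial decay of correlations forces variance of order at least $\log\log L$, again with an optimal constant. We also show that the theorem has no counterpart in dimension $d\ge2$, even when the structure factor vanishes on a ball: every essentially free action of $\R^d$ is isomorphic to a stealthy point process, and there are isotropic mixing stealthy point processes. This answers a question of Bj\"orklund.
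\end{abstract}

\section{Introduction}

On the line, suppressing the fluctuations of a particle system creates order. Aizenman, Goldstein and Lebowitz \cite{AGL} proved the basic result of this kind. Suppose that the charges are integers, that the state is translation invariant, and that the charge in an interval differs from $\rho\neq 0$ times its length by a tight family of random variables. Then some function of the configuration rotates with frequency $\rho$ under translations, so the state is not mixing.

Their proof rests on Schmidt's theorem that a tight cocycle is a coboundary \cite{Sch}, and it gives no information once the fluctuations grow, however slowly. In their Remarks 3 and 4 they discuss the two natural directions in which one would like to go further. We take up both.

\medskip\noindent{\bf a) Slowly growing fluctuations.}
The sine process and the spin-$1/2$ Heisenberg chain have logarithmic variance and do not break translation symmetry. Later forms of the theorem have stayed within the tight regime. It has been applied to Coulomb systems in tubes \cite{AJJ}, derived from the existence of an $L^1$ transport to the lattice \cite{DD}, and given a spectral form, with a converse, by Bj\"orklund \cite{Bj1}. For general cocycles, Aaronson and Weiss \cite{AW} showed that under mixing, tightness along a subsequence implies tightness. Bradley \cite{Br} studied how non-tight sums spread under strong mixing between half-lines. In the opposite direction, every free ergodic flow is isomorphic to a point process with logarithmic discrepancy \cite{Bj2}.

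We show that the loss of periodic order has a definite price. Suppose that the order seen in windows of length $\ell$ is lost over distances $L$. Then the variance must increase by $1/6$ between these two scales, and these contributions add up. A bounded variance can pay this price only finitely many times. When the variance is unbounded, its growth rate limits the speed at which correlations can decay, and examples show that the limit is attained.

\medskip\noindent{\bf b) Higher dimension.}
The plasma examples discussed in \cite{AGL} show that variance of surface order does not imply symmetry breaking for $d\ge2$. A much stronger hypothesis is that the process is \emph{stealthy}, meaning that its structure factor vanishes near the origin. On the line this implies bounded variance, and hence a cyclic factor. For $d\ge 2$, stealthy configurations that look disordered have been studied numerically \cite{TZS}, and stealthy processes are known to be maximally rigid \cite{GL}. The existence of a disordered one was posed as a problem by Lachi\`eze-Rey; see the account in \cite{Bj1} and the survey \cite{LR}.

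Vanishing of the structure factor to any \emph{finite} order is compatible with disorder \cite{LK}, and indeed with any free ergodic dynamics \cite{Bj2}. The stealthy processes of \cite{Bj1} can have a continuous spectral component, but all of them have a torus factor. Bj\"orklund asked there whether every ergodic stealthy process must have a nonzero eigenvalue, which would be a higher-dimensional form of the theorem of \cite{AGL}. We prove that the answer is no in every dimension $d\ge2$.

\section{Formulation and results}

\subsection{Cyclic factors and order at finite scales}

Let $\mu$ be a translation invariant law of a locally finite system $\omega$ of point charges on $\R$. We choose the unit of charge so that all charges are integers; a point process is the case of unit charges. Write $Q(I)$ for the charge in $I$, and $T_x\omega=\omega(\cdot+x)$. Fix a number $\rho>0$ (negative $\rho$ is covered by reversing all charges), and put
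\[
F(x)=Q((0,x])-\rho x ,
\]
where $Q((0,x])$ means $-Q((x,0])$ for $x<0$. Then
\begin{equation}\label{cocycle}
F(x+y)=F(x)+F(y)\circ T_x,\qquad e^{2\pi iF(x)}=e^{-2\pi i\rho x}.
\end{equation}
As in \cite{AGL}, a \emph{cyclic factor} of period $1/\rho$ is a measurable function $\psi$ with $|\psi|=1$ and $\psi\circ T_x=e^{-2\pi i\rho x}\psi$ a.s.\ for every $x$.

We write $\langle\,\cdot\,\rangle_L$ for the average over $x\in[0,L]$, and $\|\cdot\|_2$ for the norm in $L^2(\mu)$. Fluctuations will be measured in two ways. The first is
\[
V(x)=\E F(x)^2,\qquad V^*(L)=\sup_{0\le x\le L}V(x).
\]
When $\rho$ is the mean charge density, $V$ is the charge variance. The second needs no moments. For an integer $q\ge2$, the \emph{string order modulo $q$} is
\[
s_q(L)=\big\|\langle e^{2\pi iF(x)/q}\rangle_L\big\|_2 .
\]
It depends only on the laws of the interval charges modulo $q$.

\begin{df}
An \emph{$\ell$-local observable} is a measurable complex function $g$ of the charges in $(0,\ell]$ with $|g|\le1$. The \emph{Bragg amplitude} of windows of length $\ell$ over the distance $L$ is
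\[
B(\ell,L)=\sup_{k\ge1}\ \sup_{g\ \ell\text{-local}}\big\|\langle e^{-2\pi ik\rho x}\,g\circ T_x\rangle_L\big\|_2\ \in[0,1],
\]
where $k$ runs over the integers.
\end{df}

If there is a cyclic factor, then approximating $\bar\psi$ by local observables shows that $B(\ell,L)\to1$ as $\ell\to\infty$, uniformly in $L$. Decay of correlations makes $B$ small. Let $c(\ell,r)$ be the supremum of $|\cov(g,g'\circ T_x)|$ over $\ell$-local $g,g'$ and $x\ge\ell+r$. Separating $g$ from its mean and expanding the square gives, for every $r>0$,
\begin{equation}\label{Bc}
B(\ell,L)^2\le c(\ell,r)+\frac{2(\ell+r)}L+\frac1{(\pi\rho L)^2}.
\end{equation}

\subsection{Results}

Put $\sigma_q=(q/\pi)\sin(\pi/q)<1$.

\begin{thm}\label{main}
Let $\mu$ and $\rho$ be as above.
\begin{enumerate}
\item[(i)] The limit $s_q(\infty)=\lim_{L\to\infty}s_q(L)$ exists. There is an invariant set of measure at least $\sup_q s_q(\infty)^2$ on which the system has a cyclic factor of period $1/\rho$. In particular, $\mu$ has such a factor if it is ergodic and $s_q(\infty)>0$ for one $q\ge2$, or if $\sup_q s_q(\infty)=1$.
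\item[(ii)] For all $q\ge2$ and $\ell,L>0$,
\begin{equation}\label{string}
s_q(L)\le\sigma_q\,s_q(\ell)+\Big(\sigma_q-\cos\frac\pi q\Big)B(\ell,L)+\frac\ell L .
\end{equation}
\item[(iii)] For all scales $0<\ell_0<\ell_1<\dots<\ell_n$, with $B_j=B(\ell_{j-1},\ell_j-\ell_{j-1})$,
\begin{equation}\label{variance}
V^*(\ell_n)\ \ge\ \sum_{j=1}^n\max\Big\{\frac16-\frac{B_j}3,\ \frac{1-B_j}{\pi^2}\Big\}.
\end{equation}
\end{enumerate}
\end{thm}

Tightness of $\{F(x)\}$ implies $\sup_qs_q(\infty)=1$, so the theorem of \cite{AGL} is contained in (i); see Remark 1.

For the lattice version, let the charges sit on $\Z$ and take values in $\gamma+\Z$. Let $\rho$ be a real number with $\rho-\gamma\equiv\alpha\pmod 1$, where $0<\alpha<1$. Let $p\in\{2,3,\dots,\infty\}$ be the order of $\alpha$ in $\R/\Z$. All lengths are now integers, and $\langle\,\cdot\,\rangle_L$ is the average over $\{0,\dots,L-1\}$. In the definition of $B$, replace $\rho$ by $\alpha$ and omit the $k$ divisible by $p$.

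\begin{thm}\label{lattice}
Theorem \ref{main} holds for such lattice systems, with period $1/\alpha$. If $p<\infty$, the coefficient of $s_q(\ell)$ in \eqref{string} is to be replaced by
\[
\sigma_{q,p}=\frac{\sin(\pi/q)}{p\sin(\pi/(pq))}<1,
\]
and the constant $1/6$ in \eqref{variance} by $(1-p^{-2})/6$.
\end{thm}

The next theorem shows that the constants $\sigma_q$ and $1/6$ in Theorem \ref{main} are optimal, already for point processes; see Remark 2.

\begin{thm}\label{sharp}
Let $b_1\ge16$ and $b_{j+1}\ge4b_j$. There is a mixing stationary point process on $\R$, of density $\rho=1$ and with all gaps in $[2/3,2]$, such that for all $\ell,r,L>0$, $j,n\ge1$ and $q\ge2$:
\begin{align}
c(\ell,r)&\le24\big(\ell/b_j+b_j^{-1/2}+b_j/r\big),\label{sh1}\\
V(L)&\le\tfrac14+\tfrac16\textstyle\sum_i\min\{1,L/b_i\},\label{sh2}\\
s_q(L)&\ge\tfrac12\sigma_q^{\,n+1}\qquad\text{if }L\le b_{n+1}/2,\label{sh3}\\
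|F(L)|&\le1+\textstyle\sum_i\min\{1,Lb_i^{-1/2}\}\qquad\text{surely}.\label{sh4}
\end{align}
\end{thm}

We turn to higher dimension. A point process $Y$ in $\R^d$ is \emph{uniformly Delone} if, with nonrandom constants, its points are uniformly separated and its holes have bounded radius. We shall produce processes for which there are $\rho,\eps>0$ such that almost surely
\begin{equation}\label{stealthy}
\sum_{y\in Y}f(y)=\rho\int_{\R^d}f\quad\text{for all Schwartz $f$ with $\hat f$ supported in }\{|k|<\eps\}.
\end{equation}
These linear statistics have zero variance. Hence the structure factor (the Bartlett spectral measure) vanishes on $\{|k|<\eps\}$, and $Y$ is stealthy.

\begin{thm}\label{higher}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Every essentially free, measure preserving Borel action of $\R^d$ on a standard probability space is isomorphic to the translation action of a uniformly Delone point process satisfying \eqref{stealthy}.
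\item[(ii)] There is a uniformly Delone point process satisfying \eqref{stealthy} which is invariant under all Euclidean motions and is a factor of a marked Poisson process. In particular it is mixing, and it has no nonzero eigenvalue and no Bragg peak.
\end{enumerate}
\end{thm}

\subsection{Remarks}

\noindent 1) \emph{Comparison with tightness.} If $\mu(|F(x)|\ge t)\le\delta$ for all $x$, then $s_q(L)\ge1-2\pi t/q-2\delta$. Thus tightness gives $s_q(\infty)\to1$ as $q\to\infty$. The hypothesis in (i) is strictly weaker. Superpose a randomly shifted copy of $\Z$ and an independent Poisson process of particles of charge $2$. This system is ergodic, and no centering makes its charges tight. With $\rho=1$ it has $s_2(\infty)=2/\pi$. Part (i) uses a standard device of cocycle theory (compare \cite{MS}); the main new content of Theorem \ref{main} is in (ii) and (iii).

\medskip\noindent 2) \emph{Optimality of the constants.} Take any scales with $\ell_n/\ell_{n-1}\to\infty$. After discarding finitely many, apply Theorem \ref{sharp} with $b_n=(\ell_{n-1}\ell_n)^{1/2}$. By \eqref{sh1} and \eqref{Bc}, with $r=(b_n\ell_n)^{1/2}$, both $B_n$ and $B(\ell_{n-1},\ell_n)$ are bounded by a constant times a negative power of $\ell_n/\ell_{n-1}$. Now \eqref{variance} and \eqref{sh2} give
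\[
V^*(\ell_n)=n/6+o(n).
\]
Suppose that \eqref{string} held with a coefficient $\sigma'\in(0,\sigma_q)$ in front of $s_q(\ell)$. For sufficiently fast growing scales, iteration would give $s_q(\ell_n)=O(\sigma'^{\,n})$, contradicting \eqref{sh3}. We do not claim optimality of the constants in Theorem \ref{lattice}.

\medskip\noindent 3) \emph{The logarithmic threshold.} Suppose that $V(L)=o(\log L)$, and fix any $M>0$. With $\ell_j=(1+M)^j$, inequality \eqref{variance} gives
\[
\frac1n\sum_{j<n}B(\ell_j,M\ell_j)\longrightarrow1 .
\]
So at most scales the system is almost perfectly ordered over $M$ window lengths. This fails for $V(L)=O(\log L)$. Take $b_j=4^{j+1}$ in Theorem \ref{sharp}, and use $b_j\asymp M^{1/3}\ell$ and $r=M^{2/3}\ell$. For $M\ge1$ this gives $\limsup_{\ell\to\infty}B(\ell,M\ell)^2\le CM^{-1/3}$.

\medskip\noindent 4) \emph{No growth is allowed if one wants an exact cyclic factor.} By \eqref{sh4}, a mixing point process can have a sure discrepancy bound that grows more slowly than any prescribed function tending to infinity. Thus no unbounded rate of growth can replace the hypothesis of \cite{AGL} while keeping its conclusion.

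\medskip\noindent 5) \emph{The observables.} The proofs do not use the full supremum in $B$. The observables needed for (iii) are the powers of $\exp(2\pi im)$, where $m$ is a weighted average of $F$ over the window. These are classical versions of the twist operator of Lieb, Schultz and Mattis \cite{LSM}; see \cite{Tas} for its local form.

\medskip\noindent 6) \emph{Consequences of Theorem \ref{higher}.} The structure factor of a point process is a translation bounded measure, and the indicator of a ball of radius $R$ has squared Fourier transform at most $CR^{d-1}|k|^{-d-1}$. So these processes have variance $O(R^{d-1})$ in balls, the least order allowed by Beck's theorem \cite{Beck}. Together with the one-dimensional characterization in \cite{Bj1}, the theorem settles the realization problem: an essentially free ergodic action of $\R^d$ is isomorphic to a stealthy Delone process if and only if $d\ge2$ or the action has a nonzero eigenvalue. Our gap $\eps$ is small, and we do not determine the largest gap compatible with mixing at a given density.

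\section{Derivation}

The one-dimensional results come from one observation. By \eqref{cocycle}, an average of $F$ over a moving window is, modulo $1$, a local observable minus $\rho x$. If local observables have no order at the frequencies $k\rho$, this average is equidistributed modulo $1$. It is then at least as spread out as a uniform variable on an interval of length one.

\subsection{Variables that are nearly uniform modulo one}

\begin{lem}\label{elem}
Let $Y$ be a real random variable.
\begin{enumerate}
\item[(a)] If $R\ge0$ is a bounded random variable and $q\ge2$, then
\[
|\E Re^{2\pi iY/q}|\le\sigma_q\,\E R+\sum_{k\ge1}a_k|\E Re^{2\pi ikY}|,\qquad a_k=\frac{2\sigma_q}{q^2k^2-1},
\]
and $\sum_ka_k=\sigma_q-\cos(\pi/q)$.
\item[(b)] If $\E Y^2<\infty$, then
\[
\var Y\ge\frac1{12}-\sum_{k\ge1}\frac{|\E e^{2\pi ikY}|}{\pi^2k^2},\qquad
\var Y\ge\frac{1-|\E e^{2\pi iY}|}{2\pi^2}.
\]
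\item[(c)] For an integer $p\ge2$, the multiples of $p$ may be omitted from both sums, provided that $\sigma_q\E R$ is replaced by $\sigma_{q,p}\E R$ and $1/12$ by $(1-p^{-2})/12$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|t|_\Z$ be the distance from $t$ to $\Z$. We use the absolutely convergent Fourier series
\begin{align}
\cos(2\pi|t|_\Z/q)&=\sigma_q-\sum_{k\ge1}(-1)^ka_k\cos2\pi kt,\label{four1}\\
|t|_\Z^2&=\frac1{12}+\sum_{k\ge1}\frac{(-1)^k}{\pi^2k^2}\cos2\pi kt.\label{four2}
\end{align}
Setting $t=1/2$ in \eqref{four1} gives the value of $\sum a_k$.

For (a), choose $t_0$ with $|\E Re^{2\pi iY/q}|=\E R\cos(2\pi(Y-t_0)/q)$. The distance from $t$ to $q\Z$ is at least $|t|_\Z$, so $\cos(2\pi t/q)\le\cos(2\pi|t|_\Z/q)$. Now insert \eqref{four1}.

For (b), apply \eqref{four2} to $\var Y\ge\E|Y-\E Y|_\Z^2$. The second inequality follows from $1-\cos2\pi t\le2\pi^2t^2$.

For (c), in each series the constant term and the terms with $p\mid k$ add up to the average of the left side over the points $t+j/p$, $0\le j<p$. Reduced to $[-1/2,1/2)$, these points form an arithmetic progression with step $1/p$. Their mean square is at least their variance, which is $(1-p^{-2})/12$. The average of $\cos(2\pi\,\cdot/q)$ over them is at most $|p^{-1}\sum_{j<p}e^{2\pi ij/(pq)}|=\sigma_{q,p}$.
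\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{cocycle}, the operators $U_xg=e^{2\pi iF(x)/q}\,g\circ T_x$ form a unitary group on $L^2(\mu)$. The group is measurable, hence strongly continuous. Put $A_L=\langle U_x\rangle_L$, so that $s_q(L)=\|A_L1\|_2$. By the mean ergodic theorem, $A_L1$ converges in $L^2$ to a function $f_q$ with $|f_q|\le1$ and $U_xf_q=f_q$.

The set $\Omega_q=\{f_q\ne0\}$ is therefore invariant, and $\mu(\Omega_q)\ge\|f_q\|_2^2=s_q(\infty)^2$. On $\Omega_q$ the function $\psi_q=(\bar f_q/|f_q|)^q$ satisfies
\[
\psi_q\circ T_x=e^{2\pi iF(x)}\psi_q=e^{-2\pi i\rho x}\psi_q .
\]
On $\bigcup_q\Omega_q$, let $\psi=\psi_q$ for the least $q$ with $\omega\in\Omega_q$. This is a cyclic factor.

(ii) The function $f=A_\ell1$ is $\ell$-local. Write $f=|f|e^{2\pi i\theta/q}$, with $\theta$ a real measurable function of $f$. For fixed $\omega$ and $x$ uniform in $[0,L]$, put
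\[
R(x)=|f|\circ T_x,\qquad Y(x)=F(x)+\theta\circ T_x .
\]
Then $A_Lf=\langle Re^{2\pi iY/q}\rangle_L$. By \eqref{cocycle},
\[
R(x)e^{2\pi ikY(x)}=e^{-2\pi ik\rho x}\,g_k\circ T_x,\qquad g_k=|f|e^{2\pi ik\theta},
\]
and $g_k$ is $\ell$-local. Apply Lemma \ref{elem}(a) for each $\omega$ and take $L^2(\mu)$ norms. Since $\|\langle R\rangle_L\|_2\le\|f\|_2$, we get
\[
\|A_LA_\ell1\|_2\le\sigma_qs_q(\ell)+\big(\sigma_q-\cos(\pi/q)\big)B(\ell,L).
\]
Finally $\|A_L-A_LU_y\|\le2y/L$, and averaging over $y\in[0,\ell]$ gives $\|A_L-A_LA_\ell\|\le\ell/L$.

(iii) We may assume $V^*(\ell_n)<\infty$. Let $\xi_j$ be uniform in $[0,\ell_j-\ell_{j-1}]$, independent of each other and of $\omega$. Put $Z_0=0$ and $Z_j=\xi_1+\dots+\xi_j\in[0,\ell_j]$. Let $m_j(\omega)$ and $v_j(\omega)$ be the mean and variance of $F(Z_j)$ given $\omega$. They depend only on the charges in $(0,\ell_j]$.

By \eqref{cocycle}, given $\omega$ and $\xi_j=x$, the variable $F(Z_j)$ has mean
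\[
Y_j(x)=F(x)+m_{j-1}\circ T_x
\]
and variance $v_{j-1}\circ T_x$. The law of total variance and stationarity give
\[
\E v_j=\E v_{j-1}+\E\var\big(Y_j(\xi_j)\mid\omega\big).
\]
Here $e^{2\pi ikY_j(x)}=e^{-2\pi ik\rho x}g^k\circ T_x$, where $g=e^{2\pi im_{j-1}}$ is $\ell_{j-1}$-local. Hence $\E\big|\E(e^{2\pi ikY_j(\xi_j)}\mid\omega)\big|\le B_j$ for all $k\ge1$. Lemma \ref{elem}(b) and $\sum_k(\pi k)^{-2}=1/6$ now give
\[
\E v_j-\E v_{j-1}\ge\max\Big\{\frac1{12}-\frac{B_j}6,\ \frac{1-B_j}{2\pi^2}\Big\}.
\]
If $Z_n'$ is an independent copy of $Z_n$, then
\[
2\E v_n=\E\big(F(Z_n)-F(Z_n')\big)^2=\E V(|Z_n-Z_n'|)\le V^*(\ell_n).
\]
Summing over $j$ proves \eqref{variance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Now $e^{2\pi iF(x)}=e^{-2\pi i\alpha x}$ for $x\in\Z$. Repeat the preceding proof with discrete averages, taking $\xi_j$ uniform in $\{0,\dots,\ell_j-\ell_{j-1}-1\}$. When $p<\infty$, use Lemma \ref{elem}(c), so that only harmonics $k$ not divisible by $p$ occur.
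\end{proof}

\subsection{The extremal processes}

A uniform displacement of range one can hide a lattice from the pair correlation \cite{KKT}. Displacements with stationary increments were used to remove the lattice structure in \cite{TLS}. We place one uniform displacement at each scale $b_j$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $u_1,u_2,\dots$ be independent stationary processes on $\R$. The process $u_j$ is constant between the points of a Poisson process of rate $1/b_j$, and its successive values are independent and uniform in $[-1/2,1/2]$. Let $\xi$ be uniform in $[0,1)$ and independent of them. With $w_j=b_j^{1/2}$, put
\[
\bar u_j(x)=\frac1{w_j}\int_x^{x+w_j}u_j,\qquad
H(x)=\sum_j\big(\bar u_j(x)-\bar u_j(0)\big),\qquad \Psi(x)=x+H(x)+\xi .
\]
The function $\bar u_j$ is $w_j^{-1}$-Lipschitz, and $\sum_jw_j^{-1}\le1/2$. So $\Psi$ has slope in $[1/2,3/2]$. Our point process is $\Psi^{-1}(\Z)$, and its gaps lie in $[2/3,2]$. It is stationary, because $H$ has stationary increments and $\xi$ is uniform and independent of $H$. Moreover
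\[
F(x)=\lfloor\Psi(x)\rfloor-x=H(x)+\xi-\{\Psi(x)\},
\]
where $\{\cdot\}$ is the fractional part. This gives \eqref{sh4}.

\emph{Variance.} Given $H$, the variable $F(x)$ has mean $H(x)$ and variance at most $1/4$. The increments $\Delta_j=\bar u_j(x)-\bar u_j(0)$ are independent and symmetric. By Jensen's inequality,
\begin{equation}\label{Delta}
\E\Delta_j^2\le\E\big(u_j(x)-u_j(0)\big)^2=\tfrac16\big(1-e^{-|x|/b_j}\big).
\end{equation}
This proves \eqref{sh2}, and also that the density is $1$.

\emph{String order.} Multiply $\langle e^{2\pi iF/q}\rangle_L$ by $e^{-2\pi i\xi/q}$ and average over $\xi$. Since $\{\Psi(x)\}$ is uniform given $H$, Jensen's inequality gives
\[
s_q(L)^2\ge\sigma_q^2\,\big\|\langle e^{2\pi iH/q}\rangle_L\big\|_2^2
\ge\sigma_q^2\inf_{|x|\le L}\prod_j\E e^{2\pi i\Delta_j/q}.
\]
Given the Poisson points, $\Delta_j$ is a linear combination of independent uniform variables, with coefficients $t_i$ such that $|t_i|\le1$ and $\sum|t_i|\le2$. The function $\log(\sin t/t)$ is concave on $[0,\pi)$ and vanishes at $0$. Thus the $i$-th variable contributes a factor at least $\sigma_q^{|t_i|}$, and $\E e^{2\pi i\Delta_j/q}\ge\sigma_q^2$. By \eqref{Delta}, the same expectation is at least $1-2\pi^2q^{-2}\E\Delta_j^2\ge1-L/b_j$. Use the first bound for $j\le n$ and the second for $j>n$. If $L\le b_{n+1}/2$, then $\sum_{j>n}L/b_j\le2/3$, and \eqref{sh3} follows.

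\emph{Correlations.} Let $g,g'$ be $\ell$-local and $x\ge\ell+r$. We may assume $r\ge2w_j$, since otherwise \eqref{sh1} is trivial. Write
\[
\Psi(t)=t+\sum_{i\le j}\bar u_i(t)+Z(t).
\]
Because $\xi$ is uniform, the process $Z$ modulo $1$ is independent of $(u_i)_{i\le j}$.

Consider the event that for no $i\ge j$ does the $i$-th Poisson process have a point in $[0,\ell+w_i]$ or in $[x,x+\ell+w_i]$. Its complement has probability at most
\[
2\sum_{i\ge j}(\ell+w_i)/b_i\le4(\ell/b_j+1/w_j).
\]
On this event, $g$ is a fixed function of $\theta=u_j(0)+Z(0)$ modulo $1$ and of $(u_i)_{i<j}$ restricted to $[0,\ell+w_j]$. Likewise $g'\circ T_x$ is a fixed function of $\theta'=u_j(x)+Z(x)$ modulo $1$ and of $(u_i)_{i<j}$ restricted to $[x,\infty)$.

For $i\le j$, the restrictions of $u_i$ to $[0,\ell+w_j]$ and to $[x,\infty)$ can be coupled with independent copies, failing only when there is no Poisson point between these intervals. The total probability of failure is at most $\sum_{i\le j}e^{-r/(2b_i)}\le3b_j/r$. For the independent copies, $u_j(0)$ and $u_j(x)$ are independent uniform variables, independent of the other variables involved. So $\theta$ and $\theta'$ modulo $1$ are independent, uniform, and independent of $(u_i)_{i<j}$. The two functions just described are then independent.

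Hence the law of $(g,g'\circ T_x)$ is within total variation distance $\delta=4(\ell/b_j+1/w_j)+3b_j/r$ of a product law on the unit discs. The covariance is at most $6\delta$, which proves \eqref{sh1}. Letting $r\to\infty$ and then $j\to\infty$ shows that the process is mixing.
\end{proof}

\subsection{Stealthy processes in higher dimension}

The proof of Theorem \ref{higher} has two steps. We first build a configuration whose centered density is the divergence of a bounded field. On the line this alone would force a cyclic factor. We then remove all of its low frequencies by a slowly varying displacement.

The first step follows the plan of \cite{Bj2}, where cell masses are made integral along a one-ended forest and the state is recorded in small clusters. We give a direct argument for the part we need. The second step is what produces an exact gap. Fixed point arguments were used by Kargaev \cite{Kar} and by Kolountzakis and Lev \cite{KL} to create a spectral gap with perturbations of $\Z$ that decay at infinity. Here we work in the supremum norm, which makes the solution covariant.

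\medskip\noindent{\bf The starting data.}
We start from a stationary random set $A\subset\R^d$ whose points are at mutual distance at least $1$, and which comes within a nonrandom distance $R$ of every point of $\R^d$. Each $a\in A$ carries a label $\iota_a\in[0,1]$ and a unit vector $e_a$. The labels are distinct.

For part (i), restrict the action $(T_x)$ to an invariant conull Borel set $\Omega$ on which it is free. A free Borel action of $\R^d$ has a Borel cross-section whose sets of return times $A(\omega)$ are $1$-separated and $R$-dense for some $R$; see \cite{Kec} and \cite[Appendix A]{CGMT}. They satisfy $A(T_x\omega)=A(\omega)-x$. Fix a Borel injection $\iota:\Omega\to[0,1]$, put $\iota_a=\iota(T_a\omega)$, and let $e_a$ be the first coordinate vector.

For part (ii), take independent unit rate Poisson processes $P_1,P_2,\dots$, with independent uniform marks $(\iota,e)$. At stage $m$, add to $A$ the points of $P_m$ that are at distance more than $1$ from the other points of $P_m$ and from all points added earlier. Almost surely, for every rational $y$ there is an $m$ such that $P_m$ has exactly one point within distance $2$ of $y$, and this point is within $1/2$ of $y$. Either it is added, or an earlier point within distance $1$ of it was. So we can take $R=2$.

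All constructions below are measurable and commute with Euclidean motions of the data $(A,\iota,e)$. All constants are nonrandom.

\begin{lem}\label{flow}
Let $d\ge2$. There are constants $\rho,N,K$ and, almost surely, covariantly defined integers $2\le n_a\le N$ with the following property. Let $X$ be the union of the clusters
\[
C_a=\Big\{a+k\,\frac{1+\iota_a}{16N}\,e_a:\ 0\le k<n_a\Big\},\qquad a\in A .
\]
Then there is a covariant $\R^d$-valued measure $J$, of total variation at most $K$ on every unit ball, such that for all Schwartz $f$,
\begin{equation}\label{div}
\sum_{x\in X}f(x)-\rho\int f=\int\nabla f\cdot dJ .
\end{equation}
\end{lem}

\begin{proof}
Join two points of $A$ when their distance is at most $2R+1$. This graph has degrees bounded by a constant $D$. Following the segment from $a$ to $b$ in steps of length at most $1$ shows that $a$ and $b$ are connected by a path with at most $|a-b|+1$ edges. Let $W_a$ be the Voronoi cell of $a$. It contains the open ball of radius $1/2$ about $a$, and lies in the closed ball of radius $R$. Choose $\rho$ so large that $v_a=\rho|W_a|\ge D+2$ for all $a$.

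Put $A_0=A$. For $n\ge1$, choose a maximal $2^n$-separated subset $A_n\subset A$ by the usual greedy rule. Namely, enumerate the rational intervals $I_1,I_2,\dots$. At stage $m$, add each $a$ with $\iota_a\in I_m$, unless some other point of $A$ at distance less than $2^n$ has its label in $I_m$ or was added earlier.

Connect each $a\in A_n$ to its nearest point $\pi_n(a)\in A_{n+1}$ by a shortest path in the graph, breaking all ties by the labels. Call these the paths of level $n$; a path may consist of one vertex. Each has at most $C2^n$ vertices, and $A_n$ has density at most $C2^{-nd}$. Count the visits of these paths to a large cube and use stationarity. This shows that the expected number of visits to a unit cube is at most
\[
C\,2^{-n(d-1)} .
\]
Since $d\ge2$, this is summable in $n$. Almost surely, therefore, every vertex lies on only finitely many paths of all levels together. This is the only use of $d\ge2$.

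Define masses on $A$ by $M_0(a)=v_a$ and $M_{n+1}(b)=\sum_{a\in A_n:\,\pi_n(a)=b}M_n(a)$. These sums are finite, and $M_n$ vanishes off $A_n$. Let $\Theta_n$ be the antisymmetric function on edges obtained by sending, for each $a\in A_n$, the amount $M_n(a)$ along the path from $a$ to $\pi_n(a)$. With $\dv\Theta(a)=\sum_b\Theta(a,b)$, we have $\dv\Theta_n=M_n-M_{n+1}$. At each vertex, $\Theta_n$ and $M_n$ vanish for large $n$. So $\Theta=\sum_n\Theta_n$ is well defined and $\dv\Theta=v$.

Subtract from $\Theta$ its integer part, rounded towards zero. The remainder $\vartheta$ is antisymmetric, $|\vartheta|<1$, and
\[
n_a=v_a-\dv\vartheta(a)=\dv(\Theta-\vartheta)(a)
\]
is an integer. It lies between $2$ and a constant $N$. The left side of \eqref{div} equals
\[
\sum_a\sum_{x\in C_a}\big(f(x)-f(a)\big)+\rho\sum_a\int_{W_a}\big(f(a)-f(t)\big)\,dt
+\frac12\sum_{a,b}\vartheta(a,b)\big(f(b)-f(a)\big).
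\]
Write each difference as the integral of $\nabla f$ along a segment. The segments have bounded length, and bounded total weight near any point. This defines $J$.
\end{proof}

\begin{lem}\label{correct}
For all sufficiently small $\eps>0$ there is a covariant vector field $u$ on $\R^d$, bounded by a constant and $\frac12$-Lipschitz, such that $Y=\bigcup_{a\in A}\big(C_a+u(a)\big)$ satisfies \eqref{stealthy}.
\end{lem}

\begin{proof}
Fix a real radial Schwartz function $\varphi$ with $\hat\varphi=1$ on the unit ball. For $\eps\le1$ put
\[
\varphi_\eps(x)=\eps^d\varphi(\eps x),\qquad \kappa_\eps(x)=\eps^d(1+\eps|x|)^{-d-1}.
\]
Constants $C$ below do not depend on $\eps$. We have $|\varphi_\eps|\le C\kappa_\eps$ and $|\nabla\varphi_\eps|\le C\eps\kappa_\eps$. Since $X$ and $|J|$ have bounded mass on unit balls,
\begin{equation}\label{kernel}
\sum_{x\in X}\kappa_\eps(y-x)+\int\kappa_\eps(y-x)\,d|J|(x)\le C\qquad\text{for all }y .
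\end{equation}

Let $w$ be a bounded continuous vector field, with supremum norm $\|w\|$, and put $u=\varphi_\eps*w$. Then $\|u\|\le C\|w\|$ and $\|\nabla u\|\le C\eps\|w\|$. For $x\in C_a$ write $u_x=u(a)$, and let
\[
J_w=\sum_{x\in X}u_x\int_0^1\delta_{x+tu_x}\,dt .
\]
By \eqref{div},
\begin{equation}\label{moved}
\sum_{x\in X}f(x+u_x)-\rho\int f=\int\nabla f\cdot d(J+J_w).
\end{equation}
We shall solve the equation $w=\Gamma w$, where
\[
\Gamma w=\rho^{-1}\,\varphi_\eps*\big(\rho\,u\,dx-J_w-J\big).
\]

\emph{A fixed point suffices.} Let $\hat f$ be supported in $\{|k|<\eps\}$, and put $h=\nabla f$. Then $\varphi_\eps*h=h$. Since $\varphi_\eps$ is even, integrating $w=\Gamma w$ against $h$ gives
\[
\rho\int h\cdot w=\rho\int h\cdot u-\int h\cdot d(J+J_w).
\]
For the same reason $\int h\cdot u=\int h\cdot w$. So the right side of \eqref{moved} vanishes.

\emph{Existence of the fixed point.} By \eqref{kernel} there is a constant $M$, independent of $\eps$, with $\rho^{-1}\|\varphi_\eps*J\|\le M-1$. Write $\rho\Gamma w=-\varphi_\eps*J+E_1+E_2+E_3$, where
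\begin{align*}
E_1(y)&=\rho\int\varphi_\eps(y-x)u(x)\,dx-\sum_{x\in X}\varphi_\eps(y-x)u(x),\\
E_2(y)&=\sum_{x\in X}\varphi_\eps(y-x)\big(u(x)-u_x\big),\\
E_3(y)&=\sum_{x\in X}u_x\int_0^1\big[\varphi_\eps(y-x)-\varphi_\eps(y-x-tu_x)\big]\,dt .
\end{align*}
The terms $E_1$ and $E_2$ are linear in $w$. The components of $x\mapsto\varphi_\eps(y-x)u(x)$ are Schwartz functions, with gradient at most $C\eps\|w\|\kappa_\eps(y-x)$. So \eqref{div} and \eqref{kernel} give $\|E_1\|\le C\eps\|w\|$. The clusters have diameter less than $1/8$, so also $\|E_2\|\le C\eps\|w\|$.

Now let $\|w\|\le M$, so that $|u_x|\le CM$, and take $\eps\le1/(CM)$. On the ball $|z|\le CM$, the map
\[
z\mapsto z\int_0^1\big[\varphi_\eps(s)-\varphi_\eps(s-tz)\big]\,dt
\]
has derivative at most $2|z|\sup_{|s'-s|\le|z|}|\nabla\varphi_\eps(s')|\le C'M\eps\,\kappa_\eps(s)$. By \eqref{kernel}, $E_3$ is therefore a Lipschitz function of $w$ with constant $O(M\eps)$.

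All three terms vanish at $w=0$. Hence, for small $\eps$, the map $\Gamma$ sends the ball $\|w\|\le M$ into itself and is a contraction there. Its fixed point $w=\lim_n\Gamma^n0$ is measurable and covariant. Decreasing $\eps$ if necessary, we have $\|\nabla u\|\le CM\eps\le1/2$. The points $x+u_x$ are then distinct, as the next proof shows, so \eqref{moved} gives \eqref{stealthy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Since $u$ is bounded and $\frac12$-Lipschitz, the points $a+u(a)$ are $\frac12$-separated and relatively dense, with nonrandom constants. Each cluster has been translated rigidly. It has diameter less than $1/8$ and spacing at least $1/(16N)$, and different clusters are more than $1/4$ apart. So $Y$ is uniformly Delone, and its clusters can be recognized from $Y$.

In case (ii), $Y$ is a factor of the marked Poisson processes and commutes with Euclidean motions. It inherits their invariance and their mixing under translations. This proves (ii).

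In case (i), it remains to show that $\omega\mapsto Y(\omega)$ is injective on the invariant conull set where it is defined. Suppose $Y(\omega)=Y(\omega')$, and choose a cluster. Its first point in the direction of the first coordinate is
\[
a+u_\omega(a)=a'+u_{\omega'}(a')\qquad\text{for some }a\in A(\omega),\ a'\in A(\omega').
\]
The cluster has at least two points, and its spacing determines the label. Thus $T_a\omega=T_{a'}\omega'$. By covariance, $u_\omega(a)=u_{T_a\omega}(0)=u_{\omega'}(a')$. Hence $a=a'$ and $\omega=\omega'$. An injective Borel map between standard Borel spaces has a Borel inverse on its image, so our map is an isomorphism.
\end{proof}

\section{Extensions}

We return to the line, and take $\rho>0$ to be the mean density.

\subsection{Polynomial decay of correlations}

Any bound on the distance at which windows decorrelate can be inserted in \eqref{variance}. For a power law, the resulting rate and its constant are exact.

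\begin{cor}
Let $A>1$, and suppose that $c(\ell,\ell^A)\to0$ as $\ell\to\infty$. Then
\[
\liminf_{L\to\infty}\frac{V^*(L)}{\log\log L}\ge\frac1{6\log A}.
\]
For every $A>1$ there is a point process satisfying the hypothesis for which the ratio converges to $1/(6\log A)$.
\end{cor}

\begin{proof}
Fix $A'>A$, and put $\ell_0=2$ and $\ell_j=\ell_{j-1}^{A'}$. By \eqref{Bc} with $r=\ell_{j-1}^A$, we have $B_j\to0$. There are $\log\log L/\log A'+O(1)$ scales below $L$. Apply \eqref{variance} and let $A'\downarrow A$.

For the example, use Theorem \ref{sharp} with $b_{j+1}=b_j^A/j^{A+1}$. If $b_1$ is large, then $b_{j+1}\ge4b_j$ and $A^{-j}\log b_j$ has a positive limit. For $b_j/j\le\ell\le b_{j+1}/(j+1)$, inequality \eqref{sh1} with index $j+1$ gives $c(\ell,\ell^A)=O(1/j)$. By \eqref{sh2}, $V^*(L)\le\log\log L/(6\log A)+O(1)$.
\end{proof}

\subsection{Negatively associated processes}

A point process is \emph{negatively associated} if bounded increasing functions of the configurations in disjoint sets have nonpositive covariance. Determinantal processes with Hermitian kernel have this property \cite{Gh}. Among those with translation invariant kernel, the sine process has the slowest growth of variance, $\pi^{-2}\log L$ \cite{Sos}. The observables of Remark 5 give a logarithmic bound for the whole class.

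\begin{thm}
Every stationary negatively associated point process on $\R$, with density $\rho>0$ and finite local second moments, satisfies
\[
V(L)\ge\frac1{65}\log\frac{\rho L}3\qquad\text{for all }L>0 .
\]
\end{thm}

\begin{proof}
For $x\ge\ell$,
\begin{equation}\label{second}
V(x+\ell)-2V(x)+V(x-\ell)=2\cov\big(Q((0,\ell]),Q((x,x+\ell])\big)\le0 .
\end{equation}
So the continuous function $V\ge0$ is concave on $[0,\infty)$, and hence nondecreasing.

Let $\ell\ge1/\rho$, and choose $x\in[2\ell,3\ell]$ with $e^{2\pi i\rho x}=-1$. Put
\[
m=\langle F\rangle_\ell=\int_{(0,\ell]}(1-t/\ell)\,dQ(t)-\frac{\rho\ell}2,\qquad m'=m\circ T_x,\qquad y=F(x)+m'-m .
\]
Then $e^{2\pi iy}=-e^{2\pi im'}e^{-2\pi im}$. Since $m$ and $m'$ have the same law,
\[
1-2\pi^2\E y^2\le\operatorname{Re}\E e^{2\pi iy}\le\big|\cov(e^{2\pi im'},e^{2\pi im})\big| .
\]

We bound the covariance by Newman's argument \cite{New}. The function
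\[
G(s,t)=\mu(m'>s,\,m>t)-\mu(m'>s)\,\mu(m>t)
\]
is nonpositive, and its integral is $\cov(m',m)$. Hoeffding's identity expresses the covariance of Lipschitz functions of $m'$ and $m$ as the integral of their derivatives against $G$. So the right side above is at most $4\pi^2|\cov(m',m)|$. The weights $1-t/\ell$ lie in $[0,1]$, so negative association bounds $|\cov(m',m)|$ by the absolute value of the covariance in \eqref{second}. By monotonicity and concavity,
\[
4\pi^2|\cov(m',m)|\le2\pi^2\big(V(x)-V(x-\ell)\big)\le2\pi^2\big(V(2\ell)-V(\ell)\big).
\]

Next, $y=\ell^{-1}\int_0^\ell(F(x+t)-F(t))\,dt$. Let $\tau$ be the difference of two independent uniform variables on $[0,1]$. Then
\[
\E y^2=\E V(x+\tau\ell)-\E V(|\tau|\ell)\le V(3\ell)-\E V(|\tau|\ell),
\]
again by concavity and monotonicity. Altogether,
\[
1\le2\pi^2\big[V(3\ell)-\E V(|\tau|\ell)+V(2\ell)-V(\ell)\big].
\]
We may assume $L>3/\rho$. Integrate against $d\ell/\ell$ over $[1/\rho,L/3]$. For $0<b<a\le3$, the integral of $V(a\ell)-V(b\ell)$ is at most $V(L)\log(a/b)$. Since $\E\log(1/|\tau|)=3/2$, we obtain
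\[
\log(\rho L/3)\le2\pi^2\big(\tfrac32+\log6\big)V(L)\le65\,V(L).\qedhere
\]
\end{proof}

Negative pair correlations alone are not enough: one uniform point in each cell of a randomly shifted lattice has negative pair correlations and bounded variance. The sine process shows that the logarithmic order is optimal. We do not know whether its constant $\pi^{-2}$ is the smallest possible in this class.

\end{document}
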